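\documentclass{amsart}

\usepackage{amssymb,latexsym}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Ch}{\mathcal{C}}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\begin{document}
\parindent0em
\setlength\parskip{.1cm}
\title{The homeomorphism types of linkage spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We classify the moduli spaces $\M_d(\ell)$ of closed linkages in $\R^d$ with $n$ links up to homeomorphism, for all $d\geq 3$, $n\geq d+2$ and all length vectors $\ell$.

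For generic $\ell$ the space determines the chamber of $\ell$ up to permutation. This removes the hypothesis of $d$-regularity from theorems of Sch\"utz and answers a question of his. Without genericity, and leaving aside the empty and one-point spaces, a complete invariant is given by $d$, $n$ and the short subsets with at most $n-3$ elements. We also show that the homotopy type does not determine the chamber if $d+2\leq n\leq 2d-2$.
\end{abstract}
\maketitle

\section{Introduction}
A recurring question about spaces of closed linkages is how much their topology remembers of the lengths of the links. These lengths are recorded in a \emph{length vector} $\ell=(\ell_1,\ldots,\ell_n)$ with positive entries, and the shapes of the linkage in $\R^d$ form the moduli space
\[
 \M_d(\ell)\,=\,E_d(\ell)/\SO(d),\qquad E_d(\ell)\,=\,\Big\{x\in (S^{d-1})^n\,\Big|\,\sum_{i=1}^n\ell_ix_i=0\Big\}.
\]
A subset $J$ of $[n]=\{1,\ldots,n\}$ is \emph{short}, \emph{median} or \emph{long} according to whether $\sum_{i\in J}\ell_i-\sum_{i\notin J}\ell_i$ is negative, zero or positive. If no subset is median, $\ell$ is \emph{generic}, and the generic vectors with a given collection of short subsets form a \emph{chamber}. The short subsets determine $\M_d(\ell)$ up to homeomorphism, see Hausmann and Rodriguez \cite{haurod}, and the problem is to decide to what extent the converse holds.

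In the plane, Walker conjectured that the cohomology ring of $\M_2(\ell)$ determines the chamber of a generic $\ell$ up to permutation. This was established by Farber, Hausmann and Sch\"utz \cite{fahasc} and Sch\"utz \cite{schiso}. The paper \cite{fahasc} also treats $\M_3(\ell)$ and $E_2(\ell)/\OO(2)$ for generic $\ell$ and $n\geq 5$. For non-generic $\ell$ it recovers the short subsets from $H^\ast(\M_2(\ell))$, provided that $\ell$ is normal or that the action of the reflection is given. Analogous results for generic chain spaces and for $E_d(\ell)$ are in \cite{chains,farfro}.

In higher dimensions one needs enough links. By work of Schoenberg \cite{schoen}, a non-empty generic $\M_d(\ell)$ is a sphere for $n=d+1$ and a disc for $n\leq d$, whatever the chamber. Using intersection homology, Sch\"utz showed that the homeomorphism type separates the chambers of generic \emph{$d$-regular} vectors, first for even $d\geq 4$ in \cite{scheven} and then for odd $d\geq 5$ in \cite{schodd}. For $\ell_1\leq\cdots\leq\ell_n$ this hypothesis says that $\{n-d+1,\ldots,n-1\}$ is not long. He asked whether it can be dropped when $n\geq d+2$, for $d=4$ at the end of \cite{scheven} and for all $d$ in the introduction of \cite{schodd}. We show that it can.

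\begin{theorem}\label{thm_generic}
Let $d\geq 4$ and $n\geq d+2$, and let $\ell,\ell'\in\R^n$ be generic length vectors. Then $\M_d(\ell)$ and $\M_d(\ell')$ are homeomorphic if and only if a permutation of the coordinates takes $\ell$ into the chamber of $\ell'$.
\end{theorem}

The bound on $n$ is sharp by Schoenberg's result. To give an idea of the gain, for $d=4$ and $n=6$ only $7$ of the $21$ chambers up to permutation are $4$-regular \cite[\S 2]{fahasc}.

Our main result dispenses with genericity as well, and does not fix $d$ and $n$ in advance. Call $\ell$ \emph{proper} if all one-element subsets are short. If $\ell$ is not proper, then $\M_d(\ell)$ is empty or a point.

\begin{theorem}\label{thm_main}
Let $d,d'\geq 3$, $n\geq d+2$ and $n'\geq d'+2$, and let $\ell\in\R^n$, $\ell'\in\R^{n'}$ be proper length vectors. The following are equivalent.
\begin{enumerate}
\item $\M_d(\ell)$ and $\M_{d'}(\ell')$ are homeomorphic.
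\item We have $d=d'$ and $n=n'$, and there is a permutation $\sigma$ of $[n]$ such that a subset $J$ with $|J|\leq n-3$ is $\ell$-short exactly when $\sigma(J)$ is $\ell'$-short.
\end{enumerate}
\end{theorem}

So the topology loses exactly one piece of information: it cannot tell a median pair from a long pair. For $d=3$ the theorem extends \cite[Thm.3]{fahasc} to the singular polygon spaces.

The results for $d=2,3$ quoted above only use the homotopy type. For $d\geq 4$ this is in general not enough.

\begin{theorem}\label{thm_homotopy}
Let $d\geq 4$ and $n\geq d+2$, and let $\ell,\ell'\in\R^n$ be proper length vectors which have the same short and the same long subsets among those with at most $n-d$ elements. Then $\M_d(\ell)$ and $\M_d(\ell')$ are homotopy equivalent.
\end{theorem}

It follows that Theorem \ref{thm_generic} fails for homotopy equivalences whenever $d+2\leq n\leq 2d-2$. For $d=7$ and $n=9$, the non-empty generic spaces fall into $175427$ homeomorphism types but at most $10$ homotopy types, see Example \ref{ex_homotopy}.

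The proofs make no use of intersection homology. The idea is to pass to the set of points at which $\M_d(\ell)$ is not a manifold, and to keep doing so. For $d\geq 4$ the first step leads to the linkages lying in $\R^{d-2}$, and each further step lowers this dimension by one. A homeomorphism therefore restricts to the spaces $E_2(\ell)/\OO(2)$ of planar linkages, and in the generic case one can finish by quoting \cite{fahasc}.

If $\ell$ is not generic, we first remove the median pairs without changing the space. The remaining collinear linkages are isolated singularities of $E_2(\ell)/\OO(2)$ and of $\M_3(\ell)$. Replacing each of them by an infinite projective space yields the Borel construction of a chain space, and we show that its homotopy type is preserved by the homeomorphisms in question. From it we extract two exterior face rings, one recording the short subsets and the other the subsets which are not long. This last step follows the strategy used in \cite{fahasc} for generic vectors, where the two rings coincide.

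\section{Linkage spaces and M\"obius transformations}
\label{section_moebius}
Let $d\geq 2$ and write $\N_k(\ell)=E_k(\ell)/\OO(k)$. The \emph{rank} of $x\in E_d(\ell)$ is the dimension of the span of $x_1,\ldots,x_n$. For $k<d$ we identify $\N_k(\ell)$ with the set of points of rank at most $k$ in $\M_d(\ell)$ or in $\N_d(\ell)$. This is possible because an isometry between proper subspaces of $\R^d$ extends to a rotation. The set $\N_1(\ell)$ of \emph{collinear} points is finite, with one point $c_J=c_{[n]-J}$ for each pair of complementary median subsets. A superscript $\circ$ on a space of linkages means that the collinear points have been removed.

\begin{definition}
A \emph{cluster} of $x\in(S^{d-1})^n$ is a set of the form $\{i\,|\,x_i=a\}$ with $a\in S^{d-1}$. We call $x$ \emph{$\ell$-stable} if all its clusters are short, and \emph{$\ell$-semistable} if none is long.
\end{definition}

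By the triangle inequality every $x\in E_d(\ell)$ is semistable, and a median set $J$ is a cluster of $x$ if and only if $[x]=c_J$.

Let $G$ be the group of orientation preserving M\"obius transformations of $S^{d-1}$, that is, the identity component of $\OO(1,d)$ acting on the rays through the vectors $(1,a)$, $a\in S^{d-1}$. It also acts on hyperbolic space
\[
 \mathbb{H}\,=\,\{(y_0,y)\in\R\times\R^d\,|\,y_0^2-|y|^2=1,\ y_0>0\},
\]
and the stabilizer of $o=(1,0)$ is $\SO(d)$. In the upper half space model with $e_1\in S^{d-1}$ at infinity, the translations and dilations generate a contractible subgroup $P\subset G$, which fixes $e_1$ and acts simply transitively on $\mathbb{H}$.

The next lemma rests on the conformal barycentre of Douady and Earle \cite{douear}. Its application to polygons is due to Kapovich and Millson \cite{kapmil} for $d=3$, see also \cite{fotloz,cansch}. We include a proof of the form we need.

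\begin{lemma}\label{barycentre}
Let $\ell\in\R^n$ be a length vector.
\begin{enumerate}
\item If $x$ is $\ell$-stable, then $Gx\cap E_d(\ell)$ is a single $\SO(d)$-orbit. There is $g_x\in P$, depending continuously on $x$, with $g_xx\in E_d(\ell)$.
\item Put $\pi_\ell(x)=[g_xx]$ for stable $x$, and $\pi_\ell(x)=c_J$ for semistable $x$ with a median cluster $J$. Then $\pi_\ell$ is a continuous map from the set of semistable points to $\M_d(\ell)$, which extends the projection $E_d(\ell)\to\M_d(\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $\Phi_x\colon\mathbb{H}\to\R$ by $\Phi_x(y_0,y)=\sum\ell_i\log(y_0-\langle x_i,y\rangle)$. For $g\in G$ the difference $\Phi_{gx}\circ g-\Phi_x$ is constant. On the geodesic through $o$ with direction $u\in S^{d-1}$ the function is
\[
 t\,\mapsto\,\sum_{i=1}^n\ell_i\log(\cosh t-\langle x_i,u\rangle\sinh t).
\]
Hence $o$ is critical if and only if $x\in E_d(\ell)$. The $i$-th logarithm is convex, with positive second derivative unless $x_i=\pm u$. As $t\to\infty$, its slope tends to $-1$ if $x_i=u$ and to $1$ otherwise. A stable $x$ has at least three distinct entries, and stability is $G$-invariant. So $\Phi_x$ has positive definite Hessian everywhere and tends to infinity along every ray. It therefore has a unique critical point, which depends continuously on $x$ by the implicit function theorem. Now $gx\in E_d(\ell)$ exactly if $g$ moves this point to $o$, and (1) follows.

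Two different median clusters are complementary, so $\pi_\ell$ is well defined. Let $x^k\to x$, with all these points semistable. It suffices to show that $\pi_\ell(x^k)\to\pi_\ell(x)$ along a subsequence. If a median set $J$ is a cluster of infinitely many $x^k$, it is contained in a cluster of $x$. That cluster is not long, so it equals $J$ and we are done.

We may thus assume that all $x^k$ are stable and that $g_kx^k\to z\in E_d(\ell)$, where $g_k=g_{x^k}$. If a subsequence of $(g_k)$ converges, then $z\in Gx$, and $[z]=\pi_\ell(x)$. Otherwise write $g_k$ as a product of a rotation, a dilation and a rotation. This shows that there are $a,b\in S^{d-1}$ such that a subsequence of $(g_k)$ tends to the constant $b$ locally uniformly on $S^{d-1}-\{a\}$. Let $I=\{i\,|\,x_i=a\}$. Then $[n]-I$ lies in a cluster of $z$. Neither $I$ nor $[n]-I$ can be long, so both are median and $[z]=c_I=\pi_\ell(x)$.
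\end{proof}

\begin{lemma}\label{dense}
Let $\ell\in\R^n$ be proper and $2\leq k\leq n-1$. Then the points of rank $k$ form a non-empty dense subset of $\N_k(\ell)$.
\end{lemma}

\begin{proof}
Consider the $x\in(S^{k-1})^n$ with distinct entries for which the vectors $(1,x_i)$ span $\R^{k+1}$. They form a dense $G$-invariant set of stable points. Its image under the continuous surjection $\pi_\ell$ is dense and consists of points of rank $k$.
\end{proof}

The map $\pi_\ell$ allows us to compare different length vectors. For $d=3$ the comparison is the familiar variation of geometric invariant theory quotients, compare \cite[\S 8]{hasset}. For non-empty $J\subset[n]$ let $\ell/J\in\R^{n-|J|+1}$ be obtained from $\ell$ by replacing the entries indexed by $J$ with their sum.

\begin{proposition}\label{collapse}
Let $\ell,\ell'\in\R^n$ be length vectors such that every $\ell$-short subset is $\ell'$-short. Then $\pi_\ell$ induces a continuous map $\kappa\colon\M_d(\ell')\to\M_d(\ell)$ under which every non-collinear point has exactly one preimage. If $J$ is $\ell$-median and not $\ell'$-long, then
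\[
 \kappa^{-1}(c_J)\,=\,\{[x]\in\M_d(\ell')\,|\,x_i=x_j\mbox{ for all }i,j\in J\}\,\cong\,\M_d(\ell'/J).
\]
\end{proposition}

\begin{proof}
Every $\ell$-long set is $\ell'$-long, so the points of $E_d(\ell')$ are $\ell$-semistable and $\kappa$ is defined. A point $z\in E_d^\circ(\ell)$ is $\ell$-stable, hence $\ell'$-stable. The preimages of $[z]$ are the $\SO(d)$-orbits in $Gz\cap E_d(\ell')$, and there is exactly one of these.

For $x\in E_d(\ell')$ we have $\kappa[x]=c_J$ if and only if $J$ or $[n]-J$ is a cluster of $x$. In the second case $[n]-J$ is not $\ell'$-long, so it is $\ell'$-median, $x$ is collinear, and $J$ is a cluster too. Finally, a cluster containing $J$ equals $J$, because it is not $\ell$-long.
\end{proof}

This describes all fibres of $\kappa$, since we may replace $J$ by its complement. If $J$ is $\ell'$-median, the fibre is a point. In particular we recover the fact from \cite{haurod} that vectors with the same short subsets have homeomorphic moduli spaces. There is a second situation in which $\kappa$ is a homeomorphism.

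\begin{definition}
A length vector is \emph{reduced} if it is proper and no two-element subset is median.
\end{definition}

\begin{lemma}\label{reduce}
Let $n\geq 5$ and let $\ell\in\R^n$ be proper. There is a reduced $\ell^\flat\in\R^n$ which has the same short subsets with at most $n-3$ elements as $\ell$, and which satisfies $\M_d(\ell^\flat)\cong\M_d(\ell)$ for all $d\geq 3$.
\end{lemma}

\begin{proof}
Suppose that $j$ belongs to a median pair, and let $I$ be the set of $i\neq j$ with $\{i,j\}$ median. Form $\ell'$ by adding $\varepsilon>0$ to each $\ell_i$ with $i\in I$, and $\varepsilon|I|$ to $\ell_j$. For a set $J$ containing $j$, this increases $\sum_{i\in J}\ell_i-\sum_{i\notin J}\ell_i$ by $2\varepsilon|I\cap J|$. A median set which contains $j$ and some $i\in I$ is equal to $\{i,j\}$. So for small $\varepsilon$ the only effect is that these pairs become long and their complements become short.

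By Proposition \ref{collapse}, each fibre of $\kappa\colon\M_d(\ell')\to\M_d(\ell)$ is a point or the moduli space of a non-degenerate triangle. The latter is also a point, as $d\geq 3$. Thus $\kappa$ is a continuous bijection of compact Hausdorff spaces. Since $\ell'$ has fewer median pairs than $\ell$, finitely many such steps produce $\ell^\flat$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_homotopy}]
Let $\ell^t=(1-t)\ell+t\ell'$ for $t\in[0,1]$. Whether a subset with at most $n-d$ elements is short, median or long does not depend on $t$. In particular each $\ell^t$ is proper. For $s$ close to $t$, Proposition \ref{collapse} gives a map $\kappa\colon\M_d(\ell^s)\to\M_d(\ell^t)$. It is enough to show that this is a homotopy equivalence, for then the homotopy type is locally constant in $t$.

The fibres which may fail to be points are the spaces $\M_d(\mu)$ with $\mu=\ell^s/J$, where $J$ is $\ell^t$-median and $\ell^s$-short. Such a $J$ has more than $n-d$ elements, so $\mu$ is a proper length vector with $r\leq d$ entries. Then $\M_d(\mu)$ is non-empty, and all its points have rank less than $d$. As in \cite{schoen}, the Gram matrix identifies it with a convex set, namely the positive semidefinite $r\times r$ matrices $A$ with unit diagonal and $A\mu=0$.

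Invariant polynomials embed $\M_d(\ell^s)$ as a compact semialgebraic set in which these fibres are closed semialgebraic subsets. They are therefore subcomplexes of a triangulation. So $\kappa$ is a quotient map which collapses finitely many disjoint contractible subcomplexes, and such a map is a homotopy equivalence.
\end{proof}

\begin{example}\label{ex_homotopy}
Let $d+2\leq n\leq 2d-2$. Define $\ell^\pm$ by $\ell^\pm_i=1$ for $i\leq d-2$, $\ell^\pm_i=d$ for $d-1\leq i\leq n-1$, and $\ell^\pm_n=\sum_{i<n}\ell^\pm_i-(2d-4\pm1)$. For $J\subset[n-1]$ the set $J\cup\{n\}$ is short if and only if $\sum_{i\in J}\ell^\pm_i<d-2\pm\frac12$. So these vectors are generic and proper, and they disagree only on $\{1,\ldots,d-2,n\}$ and its complement. Both sets have more than $n-d$ elements, whence $\M_d(\ell^+)\simeq\M_d(\ell^-)$. The chambers are not related by a permutation: the number of short subsets containing $i$ is smallest for the longest link $i=n$, and this minimum differs for $\ell^+$ and $\ell^-$.

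Now let $n=d+2$. For proper generic $\ell$ the homotopy type depends only on the graph of long pairs. Any two of its edges meet, so it is a triangle or a star with between $0$ and $n-1$ edges. This leaves at most $d+3$ homotopy types. For $d=5$, a small number was expected in \cite{schhom} on the basis of homology calculations. On the other hand, Theorem \ref{thm_generic} and the count of chambers from \cite{haurod}, tabulated in \cite[\S 2]{fahasc}, give $20$, $134$, $2469$ and $175427$ homeomorphism types for $d=4,5,6,7$.
\end{example}

\section{The singular set of a linkage space}
\label{section_singular}
For a space $Y$ let $\Sing Y$ be the set of points which have no neighborhood homeomorphic to an open subset of a Euclidean space. This is a closed subset. A homeomorphism $Y\to Y'$ carries it onto $\Sing Y'$, and the same holds for the iterates $\Sing^jY$. To compute these sets we need local models. Away from the collinear points they were found in \cite[Lm.3.3, Lm.3.4]{scheven}. We derive them in a way that also describes the normal bundle.

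Let $\xi=\{z\in\R^n\,|\,\sum\ell_iz_i=0\}$. For $x\in E_r(\ell)$ of rank $r$ put
\[
 \rho_x\,=\,\{(\langle a,x_1\rangle,\ldots,\langle a,x_n\rangle)\,|\,a\in\R^r\}\,\subset\,\xi,\qquad \nu_x\,=\,\xi/\rho_x.
\]
The space $\nu_x$ has dimension $n-1-r$ and depends only on the $\OO(r)$-orbit of $x$.

\begin{lemma}\label{slice}
Let $2\leq r\leq k$, and let $x\in E_r(\ell)\subset E_k(\ell)$ have rank $r$. Then for some $a$ the point $[x]$ has open neighborhoods in $\M_k(\ell)$ and $\N_k(\ell)$ of the form
\[
 \R^a\times(\nu_x\otimes\R^{k-r})/\SO(k-r)\qquad\mbox{and}\qquad \R^a\times(\nu_x\otimes\R^{k-r})/\OO(k-r),
\]
respectively, with $[x]$ corresponding to the origin.
\end{lemma}

\begin{proof}
The map $x\mapsto\sum\ell_ix_i$ is a submersion at non-collinear points, so $E_k^\circ(\ell)$ is a smooth manifold. The stabilizer of $x$ is $\SO(k-r)$, respectively $\OO(k-r)$, and
\[
 T_xE_k(\ell)\,=\,T_xE_r(\ell)\oplus(\xi\otimes\R^{k-r}),
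\]
with trivial action on the first summand. The tangent space to the orbit is the sum of a subspace of $T_xE_r(\ell)$ and $\rho_x\otimes\R^{k-r}$. The statement now follows from the slice theorem.
\end{proof}

Models at the collinear points are only needed in two cases, which we treat together. For the rest of the paper let $m\in\{1,2\}$, and let $K=\OO(1)$ if $m=1$ and $K=\SO(2)$ if $m=2$. This group acts on $S^m\subset\R e_1\oplus\R^m$ through its standard representation $\R^m$, and hence on the \emph{chain space}
\[
 \Ch(\ell)\,=\,\{x\in E_{m+1}(\ell)\,|\,x_n=e_1\}.
\]
We write $X_m(\ell)=\Ch(\ell)/K$, so that
\[
 X_1(\ell)\,=\,\N_2(\ell),\qquad X_2(\ell)\,=\,\M_3(\ell).
\]
The collinear points of $\Ch(\ell)$ are fixed by $K$. For proper $\ell$, the projection $\Ch^\circ(\ell)\to X^\circ_m(\ell)$ is a principal $K$-bundle over a non-empty manifold of dimension $m(n-3)$. The space $BK$ is an Eilenberg--MacLane space $K(A,m)$, with $A=\Z/2$ for $m=1$ and $A=\Z$ for $m=2$. So the bundle has a characteristic class in $H^m(X_m^\circ(\ell);A)$, whose reduction modulo $2$ we call $R$. For $m=1$ this is the class of the double cover $\M_2^\circ(\ell)\to\N_2^\circ(\ell)$.

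\begin{lemma}\label{link}
Let $\ell\in\R^n$ be reduced, and let $J$ be a median set containing $n$. Put $p=|J|-1$ and $q=n-|J|-1$, so that $p,q\geq 2$.
\begin{enumerate}
\item In $\Ch(\ell)$ the point $c_J$ has an open neighborhood which is $K$-homeomorphic to the open cone on the product $S^{mp-1}\times S^{mq-1}$ of the unit spheres in $(\R^m)^p$ and $(\R^m)^q$.
\item The link $L=(S^{mp-1}\times S^{mq-1})/K$ is a closed connected manifold of dimension greater than $m$, and $R|L\neq 0$.
\item If $(m,n)\neq(1,6)$, then $H^m(L;A)\cong A$, generated by the characteristic class.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varepsilon_i=1$ for $i\in J$ and $\varepsilon_i=-1$ otherwise, and use the coordinates
\begin{equation}\label{coordinates}
 x_i\,=\,\big(\varepsilon_i\sqrt{1-|y_i|^2},\,y_i\big),\qquad y_i\in\R^m,\quad y_n=0.
\end{equation}
Near $c_J$ the chain space is the zero set of the invariant function $\sum\varepsilon_i\ell_i\sqrt{1-|y_i|^2}$ on $W\otimes\R^m$, where $W=\{t\in\R^{n-1}\,|\,\sum_{i<n}\ell_it_i=0\}$. This function has a critical point at $0$ with value $0$, and its Hessian is the sum of $m$ copies of $-Q|W$, where $Q(t)=\sum_{i<n}\varepsilon_i\ell_it_i^2$. The form $Q$ has signature $(p,q+1)$. The hyperplane $W$ is the $Q$-orthogonal complement of $(\varepsilon_1,\ldots,\varepsilon_{n-1})$, and on this vector $Q$ takes the value $-\ell_n$. So $Q|W$ is non-degenerate of signature $(p,q)$, and (1) follows from the equivariant Morse lemma \cite{wasser}.

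We have $n=p+q+2\geq 6$, so $\dim L=m(n-3)-1>m$. For $m=2$ the product of spheres is $2$-connected, and the remaining claims follow from the Gysin sequence. For $m=1$ it is connected, so the double cover of $L$ is non-trivial. If in addition $n\geq 7$, we may assume by symmetry that $q\geq 3$. Then $L$ fibres over $\R\mathbf{P}^{p-1}$ with simply connected fibre $S^{q-1}$. Hence $\pi_1(L)$ is cyclic, which gives (3).
\end{proof}

\begin{proposition}\label{singular}
Let $\ell\in\R^n$ be reduced.
\begin{enumerate}
\item If $d\geq 3$ and $n\geq d+2$, then $\Sing\M_d(\ell)=\N_{d-2}(\ell)$.
\item If $k\geq 2$ and $n\geq k+3$, then $\Sing\N_k(\ell)=\N_{k-1}(\ell)$.
\end{enumerate}
In particular, for $n\geq d+2$ we have $\Sing^j\M_d(\ell)=\N_{d-1-j}(\ell)$ for $j=1,\ldots,d-2$.
\end{proposition}

\begin{proof}
By Lemma \ref{slice}, the points of rank at least $d-1$ in $\M_d(\ell)$ and the points of rank $k$ in $\N_k(\ell)$ are manifold points.

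For the converse, note that the local homology at the origin of $\R^a\times\mathrm{cone}(L)$ is $\tilde H_{\ast-a-1}(L)$. The origin is therefore singular if $\tilde H_\ast(L;\F)$ has total dimension at least $2$. By Lemma \ref{link} this applies to the collinear points of $\M_3(\ell)$ and $\N_2(\ell)$, which settles the cases $d=3$ and $k=2$.

For $d\geq 4$, Lemma \ref{slice} gives $L=\C\mathbf{P}^{n-d}$ at the points of rank $d-2$ in $\M_d(\ell)$. For $k\geq 3$ it gives $L=\R\mathbf{P}^{n-k-1}$ at the points of rank $k-1$ in $\N_k(\ell)$. Since $n-d\geq 2$ and $n-k-1\geq 2$, these points are singular. By Lemma \ref{dense} they are dense in $\N_{d-2}(\ell)$, respectively $\N_{k-1}(\ell)$, and the singular set is closed.
\end{proof}

\begin{remark}
For generic vectors this already answers the question of Sch\"utz. If $d\geq 4$ and $n\geq d+2$, a homeomorphism $\M_d(\ell)\to\M_d(\ell')$ restricts to a homeomorphism $\N_2(\ell)\to\N_2(\ell')$. By \cite[Thm.2]{fahasc}, the graded ring $H^\ast(\N_2(\ell);\F)$ determines the chamber of a generic $\ell$ up to permutation when $n\geq 5$.
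\end{remark}

In the case $(m,n)=(1,6)$ left out of Lemma \ref{link}(3) the link is a torus, and the topology of the link does not single out $R|L$. We will meet this case only for $d=4$, where the surrounding space supplies the missing information.

\begin{lemma}\label{monodromy}
Let $\ell,\ell'\in\R^n$ be reduced with $n\geq 6$, and let $h\colon\M_4(\ell)\to\M_4(\ell')$ be a homeomorphism. Then the restriction $h\colon\N_2^\circ(\ell)\to\N_2^\circ(\ell')$ satisfies $h^\ast R=R$.
\end{lemma}

\begin{proof}
The restriction is a homeomorphism by Proposition \ref{singular}. Put $S=\N_2^\circ(\ell)$ and $\Gamma=\{(a,b)\in\OO(2)\times\OO(2)\,|\,\det a=\det b\}$. The points of rank $2$ in $E_4(\ell)$ form the submanifold $\SO(4)\times_\Gamma E_2^\circ(\ell)$. By the proof of Lemma \ref{slice}, its normal space at $x\in E_2^\circ(\ell)$ is $\nu_x\otimes\R^2=\nu_x\otimes\C$. An element $(a,b)\in\Gamma$ sends the normal vector $z\otimes v$ at $x$ to $z\otimes bv$ at $ax$.

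An invariant tubular neighborhood now shows that $S$ has a neighborhood in $\M_4(\ell)$ which is a bundle of cones over $S$. The choice of a representative $x$ identifies the link over $[x]$ with the complex projective space $\mathbf{P}(\nu_x\otimes\C)\cong\C\mathbf{P}^{n-4}$. Rotating $x$ leaves this identification unchanged. Reflecting $x$ changes it by complex conjugation, which acts by $-1$ on $H_2(\C\mathbf{P}^{n-4};\Z)\cong\Z$. So the second homology groups of the links form the sign system of the double cover $\M_2^\circ(\ell)\to S$.

Since $\dim S=n-3$, the local homology groups $H_n(\M_4(\ell),\M_4(\ell)-\{s\};\Z)$ for $s\in S$ form a local system $\mathcal{H}$ of infinite cyclic groups, namely the tensor product of this sign system with the orientation system of $S$. Its monodromy class in $H^1(S;\F)$ is therefore $R+w_1(S)$. As $h$ preserves both $\mathcal{H}$ and $w_1(S)$, it preserves $R$.
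\end{proof}

\section{Equivariant cohomology of chain spaces}
\label{section_equivariant}
From now on cohomology has coefficients in $\F$ unless stated otherwise. For generic $\ell$ the ring $H_K^\ast(\Ch(\ell))$ equals $H^\ast(X_m(\ell))$ and was determined by Hausmann and Knutson \cite{hauknu}. We need only part of this structure, but we need it without genericity.

The chain space lies in the $K$-manifold
\[
 T\,=\,\{x\in(S^m)^n\,|\,x_n=e_1\}\,\cong\,(S^m)^{n-1}.
\]
We have $H^\ast(BK)=\F[R]$, where $R$ is the Euler class of $\R^m$ modulo $2$. Its image in $H_K^m(\Ch^\circ(\ell))=H^m(X_m^\circ(\ell))$ is the class called $R$ in Section \ref{section_singular}. For $i<n$ let $V_i\in H_K^m(T)$ be the image of the equivariant Thom class of the submanifold $\{x_i=e_1\}$, and write $V_J=\prod_{i\in J}V_i$. By the Leray--Hirsch theorem, the $V_J$ with $J\subset[n-1]$ form a basis of $H_K^\ast(T)$ over $\F[R]$. The normal bundle of $\{x_i=e_1\}$ is the product bundle with fibre the representation $\R^m$, so $V_i^2=RV_i$. Since squaring is additive,
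\begin{equation}\label{square}
 v^2\,=\,Rv\qquad\mbox{for all }v\in H_K^m(T).
\end{equation}

Define $f\colon T\to\R$ by $f(x)=|\sum\ell_ix_i|^2$ and put $T_a=f^{-1}([0,a])$. We will see below that $f$ has finitely many critical values. Fix $\delta>0$ smaller than the positive ones. As $f$ is real analytic, its negative gradient flow is an equivariant deformation retraction of $T_\delta$ onto $\Ch(\ell)$, see \cite{lojasi}. This function is a standard tool for polygon spaces \cite{fahasc,farfro}, and we apply to it the argument of Atiyah--Bott \cite{atibot} and Kirwan \cite{kirwan}.

\begin{lemma}\label{onto}
Let $\ell$ be proper. The restriction $H_K^\ast(T)\to H_K^\ast(\Ch(\ell))$ is surjective. In degree $m$, the dimension of its kernel is the number of long pairs.
\end{lemma}

\begin{proof}
At a critical point with $f>0$, each of $x_1,\ldots,x_{n-1}$ is a multiple of $\sum\ell_ix_i$, and hence so is $x_n=e_1$. Thus $x_i=\varepsilon_ie_1$ with $\varepsilon_i=\pm1$, $\varepsilon_n=1$ and $s=\sum\varepsilon_i\ell_i\neq 0$. Conversely all such points are critical. They are fixed by $K$, and they correspond bijectively to the long subsets via $J=\{i\,|\,s\varepsilon_i>0\}$.

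In the coordinates (\ref{coordinates}) the quadratic part of $f$ is
\[
 -s\sum_{i<n}\varepsilon_i\ell_i|y_i|^2+\Big|\sum_{i<n}\ell_iy_i\Big|^2.
\]
This is the sum of $m$ copies of the form with matrix $D+\lambda\lambda^T$, where $D$ is diagonal with entries $-s\varepsilon_i\ell_i$ and $\lambda=(\ell_1,\ldots,\ell_{n-1})^T$. We have
\[
 \det(D+\lambda\lambda^T)\,=\,(1+\lambda^TD^{-1}\lambda)\det D\,=\,\frac{\ell_n}{s}\det D\,\neq\,0.
\]
The index of $D$ is $|J-\{n\}|$. Adding $\lambda\lambda^T$ lowers the index by $0$ or $1$, and by the determinant it does so by $1$ exactly if $s<0$, that is, if $n\notin J$. In both cases the critical point is non-degenerate, with negative space the representation $(\R^m)^{|J|-1}$.

Let $0<a<b$ be regular values enclosing one critical value. Then $H_K^\ast(T_b,T_a)$ is free over $\F[R]$, with a Thom class of degree $m(|J|-1)$ for each critical point at this level. Restriction to these critical points is injective, because it is given by multiplication with the Euler classes $R^{|J|-1}$. It factors through $H_K^\ast(T_b)$, so the sequence
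\[
 0\longrightarrow H_K^\ast(T_b,T_a)\longrightarrow H_K^\ast(T_b)\longrightarrow H_K^\ast(T_a)\longrightarrow 0
\]
is exact. Surjectivity follows by descending from $T$ to $T_\delta$. In degree $m$ the kernel gains one dimension for each long $J$ with $|J|\leq 2$, and these sets are pairs because $\ell$ is proper.
\end{proof}

For generic vectors, the following characterization of $R$ was found in \cite{fahasc}.

\begin{lemma}\label{unique}
Let $\ell\in\R^n$ be reduced with $n\geq 5$. Then $R$ is the only $u\in H_K^m(\Ch(\ell))$ such that $v^2=uv$ for all $v\in H_K^m(\Ch(\ell))$.
\end{lemma}

\begin{proof}
The class $R$ has this property by (\ref{square}) and Lemma \ref{onto}. If $u$ has it too, then $u-R$ annihilates all classes of degree $m$.

Choose a generic $\ell'$ close to $\ell$. Then $\Ch(\ell')\subset T_\delta$, the vector $\ell'$ is proper, and it has the same long pairs as $\ell$, since $\ell$ has no median pair. By Lemma \ref{onto} the restriction
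\[
 H_K^\ast(\Ch(\ell))\,\cong\,H_K^\ast(T_\delta)\longrightarrow H_K^\ast(\Ch(\ell'))\,=\,H^\ast(X_m(\ell'))
\]
is surjective, and it is bijective in degree $m$. The target is generated in degree $m$, and it is the cohomology ring of a closed manifold of dimension $m(n-3)\geq 2m$. By Poincar\'e duality no non-zero class of degree $m$ in it annihilates all classes of degree $m$. Hence $u=R$.
\end{proof}

\begin{definition}
For a collection $\Delta$ of subsets of $[n-1]$ which is closed under taking subsets, let $\Lambda[\Delta]$ be the quotient of $\F[V_1,\ldots,V_{n-1}]$ by all $V_i^2$ and all $V_J$ with $J\notin\Delta$. For a length vector $\ell\in\R^n$ put
\begin{eqnarray*}
 \Delta(\ell)&=&\{J\subset[n-1]\,|\,J\cup\{n\}\mbox{ is short}\},\\
 \bar\Delta(\ell)&=&\{J\subset[n-1]\,|\,J\cup\{n\}\mbox{ is not long}\},
\end{eqnarray*}
and let $B^\ast(\ell)$ be the image of the restriction $H_K^\ast(\Ch(\ell))\to H_K^\ast(\Ch^\circ(\ell))=H^\ast(X_m^\circ(\ell))$.
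\end{definition}

\begin{proposition}\label{facerings}
Let $\ell$ be proper with $\ell_1\leq\cdots\leq\ell_n$. Then
\[
 H_K^\ast(\Ch(\ell))/(R)\,\cong\,\Lambda[\bar\Delta(\ell)]\qquad\mbox{and}\qquad B^\ast(\ell)/(R)\,\cong\,\Lambda[\Delta(\ell)].
\]
\end{proposition}

\begin{proof}
The class $V_J$ vanishes on the complement of $\{x\in T\,|\,x_i=e_1\mbox{ for all }i\in J\}$. This complement contains $\Ch(\ell)$ if $J\cup\{n\}$ is long, and it contains $\Ch^\circ(\ell)$ if $J\cup\{n\}$ is not short. Together with (\ref{square}) and Lemma \ref{onto}, this gives surjections from the two face rings onto the two quotients.

Forgetting the action kills $R$ and turns $V_J$ into a class $v_J\in H^\ast(T)$, the product of the generators of the factors indexed by $J$. It remains to show that the $v_J$ with $J\in\Delta(\ell)$ are linearly independent in $H^\ast(\Ch^\circ(\ell))$, and that those with $J\in\bar\Delta(\ell)$ are linearly independent in $H^\ast(\Ch(\ell))$. As in \cite[Lm.8.1]{scheven} we exhibit dual cycles, here with the help of Lemma \ref{barycentre}.

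Define $z_J\colon(S^m)^J\to T$ by letting the coordinates in $J$ vary freely and placing the other coordinates at fixed, pairwise distinct points, with $x_n=e_1$. For $|I|=|J|$ the class $z_J^\ast v_I$ is non-zero if and only if $I=J$. Every cluster of a point in the image of $z_J$ is contained in a set $J\cup\{i\}$ with $i\in[n]-J$.

If $J\in\Delta(\ell)$, these sets are short because $\ell_i\leq\ell_n$. So the image of $z_J$ consists of stable points, and composing with $x\mapsto g_xx$ gives a map to $\Ch^\circ(\ell)$. This map is homotopic to $z_J$ in $T$, because $P$ is contractible and fixes $e_1$.

If $J\in\bar\Delta(\ell)-\Delta(\ell)$, then $J\neq\emptyset$ and none of the sets $J\cup\{i\}$ is long. Let $\ell'$ be obtained by slightly decreasing the entries indexed by $J$. Then all these sets are $\ell'$-short and $\Ch(\ell')\subset T_\delta$. The same argument deforms $z_J$ into $\Ch(\ell')$, and the retraction of $T_\delta$ deforms it further into $\Ch(\ell)$. Evaluation on these cycles proves both independence statements.
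\end{proof}

\section{Recovering the short subsets}
\label{section_recover}
The rings of Proposition \ref{facerings} were defined using the group action. We now show that they depend only on the orbit space.

\begin{lemma}\label{borel}
Let $\ell,\ell'\in\R^n$ be reduced with $n\geq 5$, and let $h\colon X_m(\ell)\to X_m(\ell')$ be a homeomorphism. If $(m,n)=(1,6)$, assume that $h^\ast R=R$ in $H^1(X_1^\circ(\ell))$. Then there is an isomorphism of graded rings $\varphi\colon H_K^\ast(\Ch(\ell'))\to H_K^\ast(\Ch(\ell))$ with $\varphi(R)=R$ which induces an isomorphism $B^\ast(\ell')\to B^\ast(\ell)$.
\end{lemma}

\begin{proof}
By Proposition \ref{singular}, $h$ matches the collinear points of the two spaces. Choose disjoint open cone neighborhoods $U_c\subset X_m(\ell)$ of the collinear points $c$, as in Lemma \ref{link}. The Borel construction $EK\times_K\Ch(\ell)$ is covered by the preimages of $X_m^\circ(\ell)$ and of the $U_c$. Over $X_m^\circ(\ell)$ the action is free, so there the projection to the orbit space is a bundle with contractible fibres. The preimage of $U_c$ maps to $BK$ by a homotopy equivalence, since the cone contracts equivariantly to its vertex. The Borel construction is therefore the homotopy pushout of
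\begin{equation}\label{pushout}
 X_m^\circ(\ell)\longleftarrow\coprod_cU_c^\circ\longrightarrow\coprod_cBK,
\end{equation}
where the map $U_c^\circ\to BK$ is given by the characteristic class in $H^m(U_c^\circ;A)$. The same description holds for $\ell'$, with cone neighborhoods $U'_c$ of the points $h(c)$.

After shortening the cones $U_c$ we may assume that $h(U_c)\subset U'_c$. We claim that $h\colon U_c^\circ\to(U'_c)^\circ$ is a homotopy equivalence. Choose shorter cones $W'\subset U'_c$ and $W\subset U_c$ with
\[
 h(W)\,\subset\,W'\,\subset\,h(U_c)\,\subset\,U'_c.
\]
Remove the vertex, and call the three inclusions $\alpha,\beta,\gamma$, from left to right. Both $\beta\alpha$ and $\gamma\beta$ are homotopy equivalences. Hence so is $\beta$, and therefore $\gamma$, as claimed.

If $(m,n)\neq(1,6)$, Lemma \ref{link}(3) shows that the characteristic class for $\ell$ and the pullback of the one for $\ell'$ both generate $H^m(U_c^\circ;A)\cong A$. So they differ by an automorphism of $A$, which is induced by a self-equivalence of $BK$. If $(m,n)=(1,6)$, they are equal by assumption.

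In either case we obtain a homotopy commutative map from the diagram (\ref{pushout}) to its analogue for $\ell'$, and all three components are homotopy equivalences. It induces a homotopy equivalence of the homotopy pushouts which extends $h$ on $X_m^\circ(\ell)$. Let $\varphi$ be the induced isomorphism in cohomology. Under restriction to the non-collinear parts it corresponds to $h^\ast$, so it induces an isomorphism $B^\ast(\ell')\to B^\ast(\ell)$. Finally, $\varphi(R)=R$ by Lemma \ref{unique}.
\end{proof}

Following \cite{fahasc}, we pass from rings to subsets by a theorem of Gubeladze \cite[Thm.3.1]{gubela}. It states the following. Let $I\subset\F[Y_1,\ldots,Y_r]$ and $I'\subset\F[Y'_1,\ldots,Y'_{r'}]$ be monomial ideals which contain no variable. If the quotient algebras are isomorphic, then there is a bijection between the variables which carries $I$ onto $I'$.

\begin{proposition}\label{lowdim}
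Under the assumptions of Lemma \ref{borel}, the vectors $\ell$ and $\ell'$ have the same short subsets after a permutation of the coordinates.
\end{proposition}

\begin{proof}
We may arrange both vectors in non-decreasing order. This does not affect the assumption in the case $(m,n)=(1,6)$, as the double cover $\M_2^\circ\to\N_2^\circ$ does not depend on the order of the links. Lemma \ref{borel} and Proposition \ref{facerings} give
\[
 \Lambda[\Delta(\ell)]\,\cong\,\Lambda[\Delta(\ell')],\qquad\Lambda[\bar\Delta(\ell)]\,\cong\,\Lambda[\bar\Delta(\ell')].
\]
Let $(\Delta,\Delta')$ be either of these two pairs of complexes. We discard the variables which are zero and apply Gubeladze's theorem. This gives a permutation $\sigma$ of $[n-1]$ with $\sigma(\Delta)=\Delta'$.

We claim that $\Delta=\Delta'$. This is \cite[Lm.3]{fahasc}, and it can be seen as follows. Let $\deg(i)$ be the number of members of $\Delta$ containing $i$. For $i<j$, replacing $j$ by $i$ maps the members which contain $j$ but not $i$ injectively to those which contain $i$ but not $j$. So $\deg(i)\geq\deg(j)$, and in case of equality the transposition $(i\,j)$ preserves $\Delta$. The degree functions of $\Delta$ and $\Delta'$ are both non-increasing and differ by $\sigma$, so they coincide and are $\sigma$-invariant. Thus $\sigma$ is a product of transpositions preserving $\Delta$, which proves the claim.

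Hence $\ell$ and $\ell'$ have the same short and the same long subsets containing $n$. Taking complements accounts for the remaining subsets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Lemma \ref{reduce} we may assume that $\ell$ and $\ell'$ are reduced. For a reduced vector the short subsets with at most $n-3$ elements determine all short subsets: a set with $n-2$ elements is short exactly if its complement is not, and larger sets are long. So (2) implies (1) by Proposition \ref{collapse}.

Conversely, let $h\colon\M_d(\ell)\to\M_{d'}(\ell')$ be a homeomorphism. By Proposition \ref{singular}, $d-2$ is the least $j$ for which $\Sing^j\M_d(\ell)$ is finite, possibly empty. Therefore $d=d'$. Put $m=2$ if $d=3$, and $m=1$ if $d\geq 4$. Then $\Sing^{d-3}\M_d(\ell)=X_m(\ell)$, so $h$ restricts to a homeomorphism $X_m(\ell)\to X_m(\ell')$. Comparing the dimensions of the manifold parts gives $n=n'$. If $(m,n)=(1,6)$, then $d=4$, and Lemma \ref{monodromy} shows that $h^\ast R=R$. So Proposition \ref{lowdim} applies in all cases and yields (2).
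\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_generic}]
A generic vector is either reduced or has a long one-element subset. The vectors of the second kind are those with empty moduli space, and they form one chamber up to permutation. For the others the statement follows from Theorem \ref{thm_main}, since their short subsets with at most $n-3$ elements determine the chamber.
\end{proof}

\begin{remark}
The same proof classifies the spaces $\N_d(\ell)$ for fixed $d\geq 3$ and $n\geq\max\{7,d+3\}$, with the same answer. Indeed, the maps $\kappa$ commute with reflections, and Proposition \ref{singular}(2) leads from $\N_d(\ell)$ down to $\N_2(\ell)$.

Two questions are not settled here. One is the classification of the spaces $\M_2(\ell)$ for all non-generic $\ell$. There Lemma \ref{reduce} is not available, because a triangle has two planar shapes. The other is whether the homotopy type of $\M_d(\ell)$ determines the chamber for $d\geq 4$ and $n\geq 2d-1$. In this range the hypothesis of Theorem \ref{thm_homotopy} already forces the short subsets to agree.
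\end{remark}

\end{document}
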